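\documentclass[12pt,leqno]{article}

\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ntt}[thm]{}
\newtheorem{rem}[thm]{Remark}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\pl}{\mathbb{P}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Mot}{\mathcal{M}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\La}{\Lambda}
\newcommand{\bCH}{\overline{\mathrm{CH}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\SB}{SB}
\DeclareMathOperator{\MS}{MS}
\DeclareMathOperator{\Nrd}{Nrd}

\title{Motivic decomposition of standard norm varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

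\begin{document}

\maketitle

\begin{abstract}
For every odd prime $p$ and every non-zero symbol in $K_4^M/p$ we decompose
the Chow motive of a norm variety of this symbol into Rost motives and their
corestrictions. For symbols of any length we show that the complement of the
Rost motive comes from varieties which split proper subsymbols. As an
application we study torsion in Chow groups.
\end{abstract}

\section{Introduction}

The subject of this paper is the Chow motive, with $\zz_{(p)}$-coefficients,
of a standard norm variety. Let $p$ be an odd prime and let $k$ be a field of
characteristic $0$ with a primitive root of unity of order $p!$. (Adjoining
such a root is an extension of degree prime to $p$.) Let
$\alpha=\{a_1,\dots,a_n\}\in K_n^M(k)/p$ be a non-zero symbol. For
$I\subset\{1,\dots,n\}$ write $R_I$ for the Rost motive of the corresponding
subsymbol; thus $R_i$ is the motive of $\Spec k(\sqrt[p]{a_i})$. We construct
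a smooth projective model $X_n$ of the standard norm variety of $\alpha$.
For $n=4$ we obtain its complete decomposition
$$
\Mot(X_4)\simeq R_{1234}\oplus\bigoplus_j R_{124}(pn_j)\oplus N.
$$
Here the $n_j$ are the shifts occurring in (\ref{km}) below, and $N$ is a sum
of shifts of $R_{123}$, $R_{12}$, $R_4$, $R_{123}\otimes R_4$ and
$R_{12}\otimes R_4$ (Theorem~\ref{main}). For every $n\ge3$ we prove that
$X_n$ is geometrically split, and that the complement of the Rost motive in
$\Mot(X_n)$ is a summand of a sum of shifted motives of varieties which split
proper subsymbols of $\alpha$ (Theorem~\ref{alln}).

The model for such results is Rost's decomposition of a norm quadric
\cite{Ro98}, which settles the case $p=2$. For odd $p$, norm varieties were
constructed by Rost (see \cite{SJ06}, \cite{HW09}), and Voevodsky \cite{Vo11}
split off the Rost motive from them. His method does not describe the
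complement. Semenov \cite{Se08} described it for $p=3$, $n=3$ and a
compactification of the Merkurjev--Suslin variety. Karpenko and Merkurjev
\cite{KM18} treated $n=3$ for all $p$: a suitable compactification $X_3$ of
that variety satisfies
\begin{equation}\label{km}
\Mot(X_3)\simeq R_{123}\oplus\bigoplus_j R_{12}(n_j).
\end{equation}
Their proof uses the group structure of $\mathrm{SL}_1(A)$, which is not
available for longer symbols. To our knowledge, no decomposition valid for
all primes was known for any $n\ge4$.

Our results fall short of a full analog of Rost's theorem. For $n=5$ we only
give an explicit list of motives from which $\Mot(X_5)$ is built
(Proposition~\ref{five}), and for $n\ge6$ we do not decompose the complement.
The multiplicities in $N$ above are not computed, since our model involves a
resolution of singularities.

Section~\ref{notation} collects facts on Rost motives and equivariant Chow
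groups. In section~\ref{comp} we construct the compactification.
Section~\ref{powers} is the core of the paper: for a symbol of any length it
determines the effect of the symmetric power construction on the Rost motive.
The decompositions are derived in section~\ref{decomposition}, and
section~\ref{sectorsion} contains the application to torsion.

The proofs use the external power operation, the Chow groups of Rost motives
computed in \cite{KM13}, wonderful blow-ups \cite{BG02}, and the classical
computation of a resultant by division with remainder. The idea of working
modulo cycles whose function fields split the symbol is taken from
\cite{KM18}.

\section{Notation}\label{notation}

\begin{ntt}
The prime $p$ and the field $k$ are as in the introduction. Chow groups and
motives have coefficients in $\La=\zz_{(p)}$. The motive $\Mot(X)$ is covariant
in $X$, and all shifts $M(i)$, $i\in\zz$, are allowed. For a class $\C$ of
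motives, $\langle\C\rangle$ denotes the class of direct summands of finite
sums of shifts of members of $\C$. Motives in $\langle\La\rangle$ are called
\emph{split}. For $c\in k^*$ put $R_c=\Mot(\Spec k[x]/(x^p-c))$. The product
of a symbol $\alpha$ with $\{c\}$ is written $\alpha c$.
\end{ntt}

\begin{ntt}[Rost motives]\label{rost}
Let $\alpha\ne0$ be a symbol of length $m\ge2$ and $b=(p^{m-1}-1)/(p-1)$.
A \emph{norm variety} of $\alpha$ is a smooth projective geometrically
irreducible variety $Y$ of dimension $b(p-1)$ such that $\alpha_K=0$ if and
only if $Y_K$ has a zero-cycle of degree $1$. The \emph{Rost motive} is a
summand $R_\alpha=(Y,\pi)$ which becomes isomorphic to
$\bar R=\bigoplus_{j=0}^{p-1}\La(bj)$ over every splitting field of $\alpha$.
In particular, $\pi$ preserves $[Y]$ and the degree of zero-cycles. We use the
following facts from \cite{KM13}.

(R1) Such a summand exists, and its isomorphism class depends only on the
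subgroup generated by $\alpha$ (Proposition~3.4 and Theorem~4.1).

(R2) The ring $\End(R_\alpha)$ is local. An endomorphism is invertible if and
only if it multiplies $[Y]$ by a unit (Lemma~3.3 and its proof).

(R3) The group $\CH_j(R_\alpha)$ is isomorphic to $\La$ for $j=bl$,
$0\le l\le p-1$, and to $\zz/p$ for $j=bl+p^i-1$, $0\le l\le p-2$,
$1\le i\le m-2$. It vanishes otherwise (Theorem~RM.10). If $\alpha_K\ne0$,
then $\CH(R_\alpha)\to\CH((R_\alpha)_K)$ is an isomorphism.

The last assertion is part of the same computation. The identifications made
there come from Voevodsky's exact triangles, and the torsion generators are
obtained from $\alpha$ by Milnor operations. Both commute with extension of
scalars.
\end{ntt}

\begin{ntt}\label{equiv}
Let $G$ be the symmetric group on $p$ letters. A subgroup of $G$ is transitive
if and only if its order is divisible by $p$. A non-trivial normal subgroup of
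a transitive subgroup is transitive, and $p^2\nmid|G|$. Hence
\emph{$[N_G(H):H]$ is prime to $p$ for every subgroup $H\ne1$}.

We write $\CH_\Gamma$ for the $\Gamma$-equivariant Chow groups \cite{EG98};
they define the category of $\Gamma$-equivariant motives. If $H\subset G$ acts
trivially on $B$, then $\CH_H(B)=\CH(B)\cdot\CH_H(pt)$, since a Sylow
$p$-subgroup of $H$ is trivial or isomorphic to $\mu_p$.

By a \emph{transfer} we mean an element of the image of the transfer map
$\CH\to\CH_G$ or $\CH_{\mu_p}\to\CH_{G\times\mu_p}$. Multiples of $p$ are
transfers. If $V=G\times^HV'$ and $p\nmid|H|$, then every class on $V$ is a
transfer.
\end{ntt}

\begin{ntt}\label{power}
For a smooth variety $V$, the rule $x\mapsto x^{\times p}$ defines the
\emph{power operation} $P\colon\CH^i(V)\to\CH^{pi}_G(V^p)$. It commutes with
products, pull-backs and proper push-forwards (see \cite{Br03} and
\cite{Ka00}). It therefore gives a tensor functor $P$ from motives to
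$G$-equivariant motives, with $P(\Mot(V))=\Mot(V^p)$ and $P(M(i))=P(M)(pi)$.
The mixed terms of $(x+y)^{\times p}$ come from intransitive subgroups. Hence
\emph{$P$ is additive modulo transfers}, on morphisms and on objects.
\end{ntt}

\begin{ntt}\label{functors}
Let $V$ be a $\Gamma$-variety (possibly singular or non-complete), a
$\Gamma$-equivariant motive, or a product of the two. Consider the graded
contravariant functor on ordinary motives
$$
h_\Gamma(V)\colon\Mot(B)\mapsto\CH_\Gamma(B\times V),
$$
where $\Gamma$ acts trivially on $B$. We omit $\Gamma$ if it is trivial.

A functor is \emph{generated by} a class $\C$ if it is a quotient of a
possibly infinite sum of functors $h(Q)$ with $Q\in\langle\C\rangle$. The
functors $h(Q)$ are representable, hence projective. So this property passes
to sums, quotients and extensions, and by localization it can be checked on
the strata of a stratification. Moreover, $M\in\langle\C\rangle$ if and only
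if $h(M)$ is generated by $\C$. If $h_\Gamma(V)$ is generated by $\C$ and $M$
is an ordinary motive, then $h_\Gamma(M\times V)$ is generated by
$M\otimes\C$, by duality.
\end{ntt}

\begin{lem}\label{pointwise}
Let $N'\to N$ be a morphism of ordinary or equivariant motives, $B$ a variety
with trivial action, and $j$ an integer. Assume that for every point $s\in B$
the map $N'_{k(s)}\to N_{k(s)}$ is surjective on Chow groups of dimension
$j-\dim\overline{\{s\}}$. Then $B\times N'\to B\times N$ is surjective on Chow
groups of dimension $j$.
\end{lem}
\begin{proof}
(Cf.\ \cite{KM13}, Proposition~2.8.) Lift a given class over a generic point
of $B$ and spread out the lift. The difference comes from a proper closed
subset of $B$. Conclude by noetherian induction.
\end{proof}

\begin{ntt}\label{spread}
Let $Y$ be smooth, projective and geometrically irreducible, and let $N$ be a
motive which over $k(Y)$ is isomorphic to a split motive $\bar N$. Lift this
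isomorphism and its inverse to
$$
\psi\colon\Mot(Y)\otimes\bar N\to N,\qquad
\varphi\colon\Mot(Y)\otimes N\to\bar N.
$$
By specialization, their values at any point $y\in Y(K)$ are mutually inverse.
Whenever $N_K$ is split, $\psi_K$ is a matrix over $\CH(Y_K)$. Its part
$\psi_0$ of codimension $0$ is invertible, and $\psi(y)=\psi_0$ for all
$y\in Y(K)$. Taking norms, we see that $\psi(\zeta)$ and $\varphi(\zeta)$ are
mutually inverse for any zero-cycle $\zeta$ of degree $1$ on $Y_K$. So $N_K$
is split as soon as such a $\zeta$ exists, and then $\psi(\zeta)=\psi_0$.
\end{ntt}

\begin{lem}\label{absorb}
If $R=(Y,\pi)$ is a Rost motive and $N_{k(Y)}$ is split, then
$R\otimes N\in\langle R\rangle$.
\end{lem}
\begin{proof}
The diagonal of $Y$ followed by $\pi\otimes\psi$ gives a morphism
$\beta\colon R\otimes\bar N\to R\otimes N$. Over a splitting field of the
symbol it sends a cycle $x\otimes e$ to $x\otimes\psi_0(e)$ plus terms whose
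first factor has smaller dimension. So it is bijective on Chow groups there.
The motive $R\otimes N$ is a shifted summand of some $\Mot(Y\times Y')$, and
all residue fields of $Y\times Y'$ split the symbol. By Lemma~\ref{pointwise},
$\beta$ has a section.
\end{proof}

\section{Compactification}\label{comp}

Let $Y$ be a smooth projective geometrically irreducible variety of positive
dimension, and let $c\in k^*$. Denote by $Y^{(p)}\subset Y^p$ the set of
tuples with distinct entries. Put
$$
T_c=\{t\in\Gm^p\mid t_1\cdots t_p=c\},\qquad
\MS(Y,c)=(Y^{(p)}\times T_c)/G.
$$
Resolution always means the functorial resolution of singularities. It is
projective, is an isomorphism over the smooth locus, and commutes with smooth
morphisms and field extensions (\cite{Ko07}, Theorem~3.36). Let $\bar T_c$ be
the resolution of the closure of $T_c$ in $\pl^p$. It is a smooth projective
toric variety with an action of $G$.

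\begin{dfn}
Let $Z=Y^p\times\bar T_c$. Blow up the strict transforms of the components of
the fixed loci $Z^H$, $1\ne H\subset G$, in order of increasing dimension.
All stabilizers on the resulting variety $\hat Z$ are abelian (\cite{BG02},
Theorem~4.3). We define $D(Y,c)$ to be the resolution of $\hat Z/G$.
\end{dfn}

\begin{ntt}\label{standard}
The variety $D(Y,c)$ is a smooth projective compactification of $\MS(Y,c)$.
The scalar action of $\mu_p$ on $T_1$ induces an action on $D(Y,1)$, and
$D(Y,c)$ is the twist of $D(Y,1)$ by the torsor $x^p=c$.

\emph{Standard norm varieties} are defined inductively, up to birational
equivalence. For $\{a_1,a_2\}$ one takes $\SB(A)$, where $A$ is the symbol
algebra. If $Y$ is a standard norm variety of $\alpha$, then the smooth
projective models of $\MS(Y,c)$ are those of $\alpha c$. By Rost's theorem, a
standard norm variety of a non-zero symbol is a norm variety (\cite{SJ06},
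\cite{HW09}). Taking eigenlines and eigenvalues shows that the
Merkurjev--Suslin variety $\{x\in A\mid\Nrd(x)=c\}$ is birational to
$\MS(\SB(A),c)$.
\end{ntt}

\begin{lem}\label{toric}
1. The stabilizer in $G$ of a torus orbit in $\bar T_c\setminus T_c$ is
intransitive.

2. If $H\subset G$ is transitive, then $\Mot(\bar T_c^H)=R_c$. Otherwise
$\Mot(\bar T_c^H)$ is split.

3. If $N$ is split, then $h_G(P(N)\times\bar T_c)$ is generated by $\La$ and
$R_c$.
\end{lem}
\begin{proof}
1. The stabilizer of a non-zero cone fixes a non-zero cocharacter of $T_1$.
A transitive subgroup fixes none.

2. The first assertion follows from item~1. If $H$ is intransitive, the
lengths of its orbits have greatest common divisor $1$. So $T_c$ has an
$H$-fixed rational point, and we may assume $c=1$. The fixed locus on an
$H$-stable orbit is then a diagonalizable group whose group of components is
killed by $|H|$. By our assumption on $k$, it is a disjoint union of split
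tori. Now apply \ref{functors}.

3. The transfers form a subfunctor generated by $\La$, so by \ref{power} we
may assume $N=\La$. The boundary contributes only transfers. So do the strata
of $T_c$ on which the coordinates are neither all distinct nor all equal. The
quotient of the stratum with distinct coordinates is open in an affine space.
The remaining stratum is $\Spec k[x]/(x^p-c)$ with the trivial action.
\end{proof}

\begin{lem}\label{resolution}
Let $\C$ be a class of motives such that $\langle\C\rangle$ contains
$\Mot(Y)\otimes R_c$ and $\Mot(Y^r)$ for $1\le r\le p$. If
$h_G(Y^p\times\bar T_c)$ is generated by $\C$ modulo transfers, then
$\Mot(D(Y,c))\in\langle\C\rangle$.
\end{lem}
\begin{proof}
Call a smooth projective variety good if its motive lies in
$\langle\C\rangle$. We first show that, for each intermediate blow-up $Z'$ of
$Z$, all fixed loci $Z'^H$ are good and $h_G(Z')$ is generated by $\C$. We have
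$Z^H=Y^r\times\bar T_c^H$, where $r$ is the number of orbits of $H$. So for
$Z'=Z$ the claim follows from Lemma~\ref{toric} and the hypothesis.

Let $Z''\to Z'$ be the next blow-up, with center $F$. Each component $F_0$ of
$F$ is a component of $Z'^{H_0}$, where $H_0\ne1$ is its pointwise stabilizer.
Hence $F^H$ is a disjoint union of components of fixed loci, and is good. The
locus $Z''^H$ consists of the blow-up of $Z'^H$ along $F^H$ and of projective
bundles over components of $F^H$. The latter come from the eigenbundles of the
normal bundle of $F$ for the non-trivial characters of $H$. So $Z''^H$ is
good. By \ref{equiv}, $H_0$ has index prime to $p$ in the stabilizer of $F_0$.
Therefore $h_G(GF_0)$ is a quotient of $h_{H_0}(F_0)$, which is generated by
$\Mot(F_0)$. The blow-up formula gives the claim for $h_G(Z'')$.

Let $\hat Z_H$ be the open subset of $\hat Z^H$ on which the stabilizer equals
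$H$. The images of the $\hat Z_H$ stratify $\hat Z/G$. Over the free stratum
the resolution is an isomorphism, and $h(\hat Z_1/G)$ is a quotient of
$h_G(\hat Z)$. For $H\ne1$, the variety $\hat Z_H$ is an \'etale covering of
its image of degree $[N_G(H):H]$, which is prime to $p$. It remains to show
that $h(E)$ is generated by $\C$, where
$$
E=(D(Y,c)\times_{\hat Z/G}F)_{\mathrm{red}}
$$
and $F$ now denotes a component of $\hat Z_H$.

The group $H$ is abelian and its characters are defined over $k$. So near any
point of $F$, eigenfunctions give an $H$-equivariant \'etale map
$U\to V_0\oplus V_1$ to a diagonal representation with trivial part $V_0$.
The maps from $U/H$ to $\hat Z/G$ and to $V_0\times V_1/H$ are \'etale along
$F$. By functoriality, $E\to F$ is Zariski locally trivial. Its fiber is the
reduced fiber over the origin of the resolution of $V_1/H$. That resolution is
equivariant for the diagonal torus, so the components of the fiber are smooth
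projective split toric varieties.

Thus every irreducible component $E'$ of $E$ is a Zariski locally trivial
fibration over $F$ with smooth cellular fiber. Choose classes on $E'$ which
give a basis of the Chow group of the generic fiber. They give a basis on
every fiber. By the induction used in Lemma~\ref{pointwise}, they generate
$\CH(B\times E')$ over $\CH(B\times F)$. So $h(E')$ is a quotient of a sum of
shifts of $h(F)$, and $F$ is open in a good variety.
\end{proof}

\section{Symmetric powers}\label{powers}

In this section $\alpha$ is a non-zero symbol of any length $m\ge2$, $Y$ is a
standard norm variety of $\alpha$, and $R=(Y,\pi)$ is the Rost motive. We fix
$\psi\colon\Mot(Y)\otimes\bar R\to R$ as in \ref{spread} and write
$D_\nu=D(Y,\nu)$. Let $S$ be the resolution of $Y^p/G$. It contains
$S^\circ=Y^{(p)}/G$.

\begin{ntt}\label{negl}
Call a class on a variety $V$ \emph{negligible} if it is the sum of a
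push-forward from $V\times Y$ and, when $G$ acts, a transfer. The quotients by
negligible classes are denoted by $\bCH$ and $\bar h$, and $\equiv$ means
equality in these quotients. Pull-backs, push-forwards and products preserve
negligible classes. A prime cycle whose function field splits $\alpha$ is
negligible.

If $V$ has a factor $Y^p$, then $V$ maps to $Y$. In this case every transfer
is itself a push-forward from $V\times Y$. Classes supported over
$Y^p\setminus Y^{(p)}$, or over $\bar T_c\setminus T_c$, are transfers.
\end{ntt}

\begin{lem}\label{points}
1. The residue fields of $S\setminus S^\circ$ and of
$D_\nu\setminus\MS(Y,\nu)$ split $\alpha$.

2. The variety $D_1$ has a zero-cycle of degree $1$, and $\alpha_{k(S)}\ne0$.
In particular, $\bCH{}^0_G(Y^p)=\zz/p$.
\end{lem}
\begin{proof}
1. A $K$-point of $S$ or $D_\nu$ gives an effective zero-cycle of degree $p$
on $Y_K$. If $\alpha_K\ne0$, this cycle is a single closed point. Its $p$
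geometric points are distinct and are permuted transitively by the Galois
group. Now use Lemma~\ref{toric}(1).

2. Let $k'$ be the fixed field of a Sylow $p$-subgroup of the absolute Galois
group of $k$. Then $Y(k')=\emptyset$, whereas $Y$ has a point over
$k'(\sqrt[p]{a_1})$, where $a_1$ is an entry of $\alpha$. Together with $t=1$
it gives a $k'$-point of $\MS(Y,1)$, hence also of $S$. Since
$\alpha_{k'}\ne0$, specialization shows that $\alpha_{k(S)}\ne0$.
\end{proof}

\begin{prop}\label{sym}
For every smooth projective $B$, the group $\bCH_G(B\times P(R))$ is generated
by the products $\theta\times P(g)$ with $\theta\in\CH_G(B)$ and $g\in\CH(R)$.
In particular, $\bar h_G(P(R))$ is generated by $\La$.
\end{prop}
\begin{proof}
Let $\iota\colon\Mot(S)\to\Mot(Y)$ be the closure of the tautological
zero-cycle of degree $p$ over $S^\circ$. Let
$\delta\colon\Mot(S)\to P(\Mot(S))$ be the diagonal. Over $S^\circ$ the class
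$P(\iota)\delta$ is the $p$-fold fiber power of the tautological \'etale
covering. So on $S^\circ\times Y^{(p)}$ it is the graph of the quotient map
$Y^{(p)}\to S^\circ$. Classes supported outside $S^\circ\times Y^{(p)}$ are
negligible.

Given $\xi\in\CH_G(B\times P(R))$, extend its restriction to
$B\times S^\circ$ to a class $f$ on $B\times S$. By the above,
\begin{equation}\label{generator}
\xi\equiv P(\pi\iota)\circ\delta\circ f.
\end{equation}

By (R3) there is a split motive $Q_0$ with a morphism $Q_0\to R$ which is
surjective on Chow groups over every field $K$ with $\alpha_K\ne0$. Let
$q_j\colon R(bj)\to R$ be the components of $\psi|_{R\otimes\bar R}$. Together
they give
$$
q\colon Q=Q_0\oplus\bigoplus_{j=1}^{p-1}R(bj)\longrightarrow R.
$$
Note that $j=0$ is omitted. If $\alpha_K=0$, then $q_K$ is surjective on
$\CH_i$ for all $i>0$, by \ref{spread}. Apply Lemma~\ref{pointwise} to the
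class $\pi\iota\in\CH_{\dim S}(S\times R)$. Surjectivity on $\CH_0$ is needed
only over $k(S)$, where $\alpha$ is non-zero. Hence $\pi\iota$ factors through
$q$.

Now (\ref{generator}) and the additivity of $P$ give
$$
\xi\equiv\sum_i\theta_i\times P(g_i)+\sum_{j=1}^{p-1}P(q_j)\circ\xi_j,
\qquad\dim\xi_j=\dim\xi-pbj.
$$
Classes of negative dimension vanish on $B\times S^\circ$ and so are
negligible. Since $P(q_j)P(g)=P(q_jg)$, induction on $\dim\xi$ finishes the
proof.
\end{proof}

\begin{lem}\label{invertible}
Let $\phi$ be an equivariant endomorphism of $P(R)$ with
$\phi[Y^p]\equiv\lambda[Y^p]$, where $\lambda\in\La^*$. Then $\phi$ is
invertible modulo negligible classes.
\end{lem}
\begin{proof}
By additivity of $P$, Proposition~\ref{sym} holds for every motive in
$\langle R\rangle$ in place of $R$. By Lemma~\ref{absorb} it holds for
$R^\vee\otimes R$. Taking $B=pt$, we obtain
$$
\phi\equiv P(g_0)+\sum_i\theta_iP(g_i),
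$$
where $g_0\in\End(R)$, $g_i\colon R\to R(-e_i)$,
$\theta_i\in\CH^{pe_i}_G(pt)$ and $e_i>0$. The $g_i$ kill $[Y]$ for dimension
reasons. By Lemma~\ref{points}(2), $g_0$ multiplies $[Y]$ by a unit, so it is
invertible by (R2). Finally, $P(g_0^{-1})\sum\theta_iP(g_i)$ is nilpotent,
because $\Hom(R,R(-e))=0$ for $e>\dim Y$.
\end{proof}

We shall need two equivariant correspondences on $D_1$.

\begin{lem}\label{two}
There are $\mu_p$-equivariant endomorphisms $z$ and $\Pi$ of $\Mot(D_1)$ with
$z[D_1]\equiv\Pi[D_1]\equiv[D_1]$ and the following properties.

1. For $\nu\in k^*$ the twist $z_\nu$ of $z$ is a projector on $D_\nu$. The
motive $(D_1,z_1)$ is split, and $(D_\nu,z_\nu)\simeq R_{\alpha\nu}$ if
$\alpha\nu\ne0$.

2. The functor $\Pi\,\bar h_{\mu_p}(D_1)$ is generated by $\La$.
\end{lem}
\begin{proof}
1. The $D_\nu$ are the fibers of the smooth projective family
$\mathcal D=(D_1\times\Gm)/\mu_p\to\Gm$. Its generic fiber $D_\tau$ is a norm
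variety of the non-zero symbol $\alpha\tau$ over $k(\tau)$. Since $\Gm$ is open
in a representation of $\mu_p$, the map
$\CH_{\mu_p}(D_1\times D_1)\to\CH(D_\tau\times D_\tau)$ is surjective. Let $z$
be a lift of the Rost projector.

Then $z[D_1]=[D_1]$, and $z_\nu$ is a specialization of the Rost projector. The
Rost motive is split over $k(\mathcal D)$. Specializing along the divisor
$D_\nu\subset\mathcal D$, we see that $(D_\nu,z_\nu)$ is split over
$k(D_\nu)$, with the same Tate summands. Now use \ref{spread},
Lemma~\ref{points}(2) and (R1).

2. For every smooth projective $\mu_p$-variety $B$, restriction to $\MS(Y,1)$
gives
$$
\bCH_{\mu_p}(B\times D_1)=\bCH_{G\times\mu_p}(B\times Y^p\times T_1),
$$
by \ref{negl} and Lemma~\ref{points}(1), applied over all extensions of $k$.
The projector $P(\pi)$ acts on the right-hand side, naturally for equivariant
correspondences in $B$. By Yoneda's lemma this action is induced by an
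endomorphism $\Pi$ of $\Mot(D_1)$. It fixes the fundamental class.

The quotient $T_1/\mu_p$ is the open torus in $\pl^{p-1}$. Hence
$\Pi\,\bar h_{\mu_p}(D_1)$ is a quotient of $\bar h_G(P(R)\times\pl^{p-1})$.
Apply the projective bundle theorem and Proposition~\ref{sym}.
\end{proof}

Put $\omega=z\Pi$. Fix $c\in k^*$ with $\alpha c\ne0$, and let
$L=k(\sqrt[p]c)$. Consider
$$
\mathcal H=\bar h_{G\times\mu_p}(T_1\times T_c\times D_1),
$$
where $G$ acts on $T_1$ and $T_c$, and $\mu_p$ acts on $T_1$ and $D_1$. The
correspondences $z$ and $\Pi$ act on $\mathcal H$ through the last factor.

\begin{lem}\label{strata}
The image $\omega\mathcal H$ is contained in a subfunctor of $\mathcal H$
generated by $\La$, $R_c$ and $R_{\alpha c}$.
\end{lem}
\begin{proof}
We stratify the pairs $(u,t)\in T_1\times T_c$. By localization, $\mathcal H$
is the sum of the contributions of the strata. Each contribution will be the
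image of a morphism which commutes with $z$ and $\Pi$, so we may treat them
separately. The strata on which the coordinates of $u$ are neither all equal
nor all distinct give only transfers.

(a) The stratum $u\in\mu_p$ contributes the image of
$\bar h_G(T_c\times D_1)$. Here $\omega$ factors through the split motive
$(D_1,z_1)$. By Lemma~\ref{toric}(3), its image lies in a subfunctor generated
by $\La$ and $R_c$.

On the part where the $u_l$ are distinct, $G$ acts freely. The quotient
consists of pairs of polynomials $(f,t)$. Here $f=\prod(x-u_l)$ is separable
with $f(0)=-1$, while $\deg t<p$ and $\prod t(u_l)=c$. Write
$$
t=\lambda x^ig,\qquad\lambda\ne0,\quad g\text{ monic of degree }e,\quad
g(0)\ne0,
$$
and stratify by the pair $(i,e)$, where $i+e<p$.

(b) Let $e=0$. The equation is $\lambda^p=c$. The stratum is the product of
$\Spec L$, on which $\mu_p$ acts with weight $-i$, and an open subset of a
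representation of $\mu_p$. The closure of its preimage in $T_1\times T_c$ is
isomorphic to $T_1\times\Spec L$. So it contributes the image of
$\bar h_{\mu_p}(\Spec L\times D_1)$.

If $i=0$, the image of $\Pi$ on this functor is generated by $R_c$, by
Lemma~\ref{two}(2). Hence so is the image of $\omega$. If $i\ne0$, the functor
is $\bar h(D_{c^j})$ for some $j$ prime to $p$. Then $\omega$ factors through
$(D_{c^j},z_{c^j})\simeq R_{\alpha c}$, by Lemma~\ref{two}(1) and (R1).

(c) Let $0<e<p$. Divide with remainder: $f=qg+r$, where $\deg r<e$ and $q$ is
monic of degree $p-e\ge1$. Since $g(0)\ne0$, the condition $f(0)=-1$ determines
$q(0)$. Thus $\lambda$, the coefficients of $r$, the non-leading coefficients
of $g$ and the middle coefficients of $q$ are independent coordinates. The
group $\mu_p$ acts on them linearly. The equation of the stratum is $F=c$,
where
$$
F=(-1)^e\lambda^p\prod_{g(\theta)=0}r(\theta).
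$$
Let $U$ be the open subset of this affine space on which $g(0)F\ne0$. Choose
integers with $pm_1+em_2=1$, and let $s\in\Gm$ act on $U$ by
$(\lambda,r)\mapsto(s^{m_1}\lambda,s^{m_2}r)$. This action commutes with
$\mu_p$ and multiplies $F$ by $s$. Hence $U\simeq\{F=c\}\times\Gm$,
equivariantly for $\mu_p$.

Our stratum $\Sigma$ is open in $\{F=c\}$. It follows that
$\CH_{\mu_p}(W)\to\CH_{\mu_p}(W\times\Sigma)$ is surjective for every
$\mu_p$-variety $W$. So $\Sigma$ contributes the image of
$\bar h_{\mu_p}(D_1)$ under the external product with the closure of its
preimage. On this functor the image of $\omega$ is generated by $\La$, by
Lemma~\ref{two}(2).
\end{proof}

\begin{thm}\label{key}
Let $\alpha$ be a symbol of length at least $2$, and let $\alpha c\ne0$. Then
the functor $h_G(P(R_\alpha)\times\bar T_c)$ is generated by
$$
R_{\alpha c},\quad R_\alpha,\quad R_c,\quad R_\alpha\otimes R_c
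\quad\text{and}\quad\La.
$$
\end{thm}
\begin{proof}
We begin with the negligible classes. The diagonal $Y\to Y^p$ followed by
$P(\psi)$ gives a morphism
$$
\Psi\colon R\otimes P(\bar R)\to P(R).
$$
Over a splitting field of $\alpha$, its value on a zero-cycle of degree $1$ is
$P(\psi_0)$. So $\Psi$ has a section over such a field. By
Lemma~\ref{pointwise}, every class on $B\times Y\times P(R)\times\bar T_c$ lies
in the image of $\Psi$. By \ref{negl}, the image of
$h_G((R\otimes P(\bar R))\times\bar T_c)$ therefore contains all negligible
classes. This functor is generated by $R$ and $R\otimes R_c$, by
Lemma~\ref{toric}(3).

It remains to show that $\bar h_G(P(R)\times T_c)$ is generated by $\La$, $R_c$
and $R_{\alpha c}$. Let $\gamma\in\CH_{G\times\mu_p}(T_1\times Y^p\times D_1)$
be the closure of the graph of the quotient map
$T_1\times Y^{(p)}\to\MS(Y,1)$. We regard it as a correspondence from $Y^p$ to
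$D_1$ over the base $T_1$. Classes supported on the coordinate hyperplanes of
$\pl^{p-1}$ are transfers. Hence, for any $G$-variety $V$, push-forward
defines
$$
\textstyle\int\colon\bCH_{G\times\mu_p}(T_1\times V)
=\bCH_G(\pl^{p-1}\times V)\to\bCH_G(V).
$$
Put $\phi=\int\gamma^t\circ\omega\circ\gamma\in\bCH_G(Y^p\times Y^p)$, the
composition being taken over $T_1$. This correspondence has degree $0$. By the
projection formula, its action on $\bar h_G(Y^p\times T_c)$ is the composite
\begin{equation}\label{factor}
\bar h_G(Y^p\times T_c)\xrightarrow{\ \gamma\ }\mathcal H
\xrightarrow{\ \omega\ }\mathcal H
\xrightarrow{\ \int\gamma^t\ }\bar h_G(Y^p\times T_c).
\end{equation}

We compute $\phi[Y^p]$. Let $\sigma_l$ be the elementary symmetric functions,
and let $w\in\CH^1_{\mu_p}(pt)$ be the class of the standard character. For
$(u,[y,t])\in T_1\times\MS(Y,1)$ consider the $p-1$ equations
$$
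\sigma_l(u)=\sigma_l(t),\qquad 1\le l\le p-1.
$$
Their zero scheme is finite and flat over $\MS(Y,1)$. Generically it is reduced
and equals the image of $(u,y)\mapsto(u,[y,u])$, a map which is birational onto
its image. The $l$-th equation is $G$-invariant and has weight $l$ for $\mu_p$.
Together with Lemma~\ref{points}(1), this gives
$$
\gamma[T_1\times Y^p]\equiv(p-1)!\,w^{p-1}.
$$
Both $\omega$ and $\gamma^t$ commute with $w$ and preserve fundamental classes
modulo negligible ones. On $T_1/\mu_p$ the class $w$ is, up to sign, the
hyperplane class of $\pl^{p-1}$. Therefore $\phi[Y^p]\equiv(p-1)!\,[Y^p]$.

By Lemma~\ref{invertible}, $P(\pi)\phi P(\pi)$ acts bijectively on
$\bar h_G(P(R)\times T_c)$. By (\ref{factor}), the map $P(\pi)\int\gamma^t$
sends $\omega\mathcal H$ onto this functor. Lemma~\ref{strata} completes the
proof.
\end{proof}

\section{Motivic decomposition}\label{decomposition}

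\begin{ntt}\label{tower}
Let $\alpha=\{a_1,\dots,a_n\}\ne0$ with $n\ge3$, and let $A$ be the algebra of
$\{a_1,a_2\}$, so that $R_{12}=\Mot(\SB(A))$. Let $X_3$ be any smooth
projective compactification of $\{\Nrd=a_3\}$ which satisfies (\ref{km}). It
exists by \cite{KM18}, Theorem~1.1 and \S6. For $m\ge4$ put
$$
X_m=D(X_{m-1},a_m).
$$
By \ref{standard}, $X_n$ is a standard norm variety of $\alpha$. So
$\Mot(X_n)\simeq R_\alpha\oplus N_n$ for some motive $N_n$.

The motive $N_n$ has no summand $\La(i)$, since such a summand would give a
zero-cycle of degree $1$ on $X_n$. It has no summand $R_\alpha(i)$ either.
Indeed, dimensions force $i=0$, and $\CH^0$ of $X_n$ has rank one.
\end{ntt}

\begin{thm}\label{main}
Let $\{a_1,a_2,a_3,a_4\}\ne0$, and let the $n_j$ be as in \textup{(\ref{km})}.
Then
$$
\Mot(X_4)\simeq R_{1234}\oplus\bigoplus_jR_{124}(pn_j)\oplus N,
$$
where $N$ is a direct sum of shifts of
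$$
R_{123},\quad R_{12},\quad R_4,\quad R_{123}\otimes R_4,\quad
R_{12}\otimes R_4.
$$
All seven motives have local endomorphism rings. In particular, this is the
unique decomposition of $\Mot(X_4)$ into indecomposable summands.
\end{thm}
\begin{proof}
Put $Y=X_3$, $c=a_4$ and $L=k(\sqrt[p]c)$. Since $c$ is a norm from $L$, the
field $L$ does not split $\{a_1,a_2,a_3\}$.

Let $\C$ consist of $\La$ and the seven motives of the statement. By
Lemma~\ref{absorb}, $\Mot(Y^r)\in\langle R_{12},R_{123}\rangle$ for $r\ge1$.
Modulo transfers,
\begin{equation}\label{sum}
h_G(Y^p\times\bar T_c)=h_G(P(R_{123})\times\bar T_c)\oplus
\bigoplus_jh_G(P(R_{12})(pn_j)\times\bar T_c).
\end{equation}
Theorem~\ref{key} and Lemma~\ref{resolution} now give
$\Mot(X_4)\in\langle\C\rangle$.

For $R'=\La$, $R_{12}$ or $R_{123}$, the ring $\End(R'\otimes R_4)$ is the skew
group ring of $\Gal(L/k)$ over $\End(R'_L)$. By (R2), $\End(R'_L)$ is local
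with residue field $\mathbb F_p$. Its maximal ideal lies in the radical of the
skew group ring, and the quotient by the ideal it generates is the local ring
$\mathbb F_p[\zz/p]$. So all members of $\C$ have local endomorphism rings. By
the Krull--Schmidt theorem, $\Mot(X_4)$ is a sum of their shifts in a unique
way. By \ref{tower}, $\La$ does not occur, and $R_{1234}$ occurs exactly once,
unshifted.

It remains to find the shifts of $R_{124}$. The same argument applies to
$X'=D(\SB(A),c)$. It shows that $\Mot(X')$ is the sum of $R_{124}$ and shifts
of $R_{12}$, $R_4$ and $R_{12}\otimes R_4$.

Let $\bar h$ be formed with respect to $Y$, and let $\tilde h$ be its quotient
by norms from $L$. The functors $\tilde h(M)$ are the representable functors of
the corresponding quotient of the category of motives. They vanish for the five
motives occurring in $N$. By \ref{negl} and Lemma~\ref{points}(1), applied to
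$Y$ and to $\SB(A)$,
$$
\tilde h(X_4)=\tilde h_G(Y^p\times\bar T_c),\qquad
\tilde h_G(P(R_{12})\times\bar T_c)=\tilde h(X')=\tilde h(R_{124}).
$$
By (\ref{sum}) and Theorem~\ref{key},
$\tilde h(X_4)\simeq F\oplus\bigoplus_j\tilde h(R_{124}(pn_j))$, where $F$ is
generated by $\La$ and $R_{1234}$. As a summand of a representable functor,
$F$ is then a summand of $\tilde h(Q)$ for some
$Q\in\langle\La,R_{1234}\rangle$.

We have $\tilde h(X')\ne0$. Otherwise $k(X')$, which does not contain $L$,
would split $\{a_1,a_2,a_3\}$. Since $X'_L$ has a zero-cycle of degree $1$, so
would $L$. Finally, non-isomorphic motives with local endomorphism rings remain
non-isomorphic in a quotient category, unless they vanish there. The
Krull--Schmidt theorem for $\tilde h(X_4)$ gives the shifts $pn_j$.
\end{proof}

\begin{rem}
For $p=3$ one may take for $X_3$ the variety of \cite{Se08}, for which the
$n_j$ are $1,\dots,5$ (see also \cite{KM18}). Then $X_4$ has dimension $26$,
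and the middle term is $\bigoplus_{i=1}^5R_{124}(3i)$.
\end{rem}

\begin{thm}\label{alln}
Let $n\ge3$. The motive of $X_n$ is split over
$k(\sqrt[p]{a_1},\dots,\sqrt[p]{a_n})$. The complement $N_n$ of the Rost motive
lies in $\langle\C_n\rangle$, where $\C_n$ consists of the motives of connected
smooth projective varieties whose function field splits one of the symbols
$$
\{a_1,\dots,\widehat{a_i},\dots,a_n\},\qquad3\le i\le n.
$$
\end{thm}
\begin{proof}
For $n=3$ this follows from (\ref{km}). Let $n\ge4$, $Y=X_{n-1}$ and $c=a_n$.
The first assertion follows by induction from Lemmas~\ref{toric}(3)
and~\ref{resolution} with $\C=\{\La\}$.

For the second, let $\C=\C_n\cup\{\La,R_\alpha\}$. The motives $\Mot(Y^r)$,
$R_c$ and $\Mot(Y)\otimes R_c$ lie in $\langle\C_n\rangle$. By
Theorem~\ref{key}, the contribution of the Rost motive of $Y$ to
$h_G(Y^p\times\bar T_c)$ is generated by $\C$. To treat the contribution of
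$N_{n-1}$, it suffices by induction and \ref{power} to consider
$h_G(V^p\times\bar T_c)$. Here $k(V)$ splits
$\beta=\{a_1,\dots,\widehat{a_i},\dots,a_{n-1}\}$ for some $i\ge3$.

A $K$-point of the Borel construction of $B\times V^p\times\bar T_c$ gives an
\'etale $K$-algebra $E$ of degree $p$, a point of $V(E)$, and a $K$-point of
the twist of $\bar T_c$ by $E$. In particular, $\beta_E=0$. If $E$ is not a
field, then $\beta_K=0$. If $E$ is a field, then $c$ is a norm from $E$, by
Lemma~\ref{toric}(1). In both cases $K$ splits $\beta c$. Hence every class in
$\CH_G(B\times V^p\times\bar T_c)$ is a push-forward from
$B\times W\times V^p\times\bar T_c$, where $W$ is a norm variety of $\beta c$.
Since $\Mot(B\times W)\in\langle\C_n\rangle$, this functor is generated by
$\C_n$.

By Lemma~\ref{resolution}, $N_n\in\langle\C\rangle$. So the identity of $N_n$
is a sum of endomorphisms, each of which factors through a shift of a member of
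$\C$. The motives $\La(i)$ and $R_\alpha(i)$ have local endomorphism rings and
are not summands of $N_n$. Hence the terms which factor through them lie in the
radical of $\End(N_n)$. The sum of the other terms is invertible, and therefore
$N_n\in\langle\C_n\rangle$.
\end{proof}

For $n=5$ we can be more explicit. Let $L=k(\sqrt[p]{a_4})$, and let
$\mathcal W(M)$ denote the Weil transfer of $M_L$ to $k$ (see \cite{Ka00}).

\begin{prop}\label{five}
The motive of $X_5$ is a direct summand of a sum of shifts of tensor products
of the motives $R_I$, of $\La$, and of the two motives
$\mathcal W(R_{12})\otimes R_{45}$ and $\mathcal W(R_{123})\otimes R_{45}$.
\end{prop}
\begin{proof}
Let $c=a_5$. By Lemma~\ref{resolution} and Theorems~\ref{key} and~\ref{main},
it suffices to consider $h_G(P(R')\times(\Spec L)^p\times T_c)$ modulo
transfers, for $R'=\La$, $R_{12}$ and $R_{123}$.

The components of $(\Spec L)^p$ are indexed by $\mu_p^p/\mu_p$. Only two
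$G$-orbits of components have transitive stabilizers. The first is the
diagonal. To it we apply Lemma~\ref{toric}(3) or Theorem~\ref{key} over the
field $L$, which does not split $\{a_1,a_2,a_3,a_5\}$. The second is the orbit
of $(1,\zeta,\dots,\zeta^{p-1})$, where $\zeta$ generates $\mu_p$. Its
stabilizer is cyclic of order $p$ and acts on the component as $\Gal(L/k)$.
This orbit gives $h(\mathcal W(R')\times T')$, where $T'$ is the variety of
elements of $L$ of norm $c$. Since $T'$ is open in the Severi--Brauer variety
of $\{a_4,a_5\}$, this functor is generated by $\mathcal W(R')\otimes R_{45}$.
\end{proof}

\section{Torsion}\label{sectorsion}

A torsion element in $\CH_2(X_3)$ for $p=3$ was found in \cite{Se08}.
Theorem~\ref{main} controls all Chow groups of $X_4$.

\begin{thm}
The $\La$-module $\CH(X_4)$ is finitely generated and its torsion is killed by
$p$. The torsion is non-zero in the dimensions
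$$
(p^2+p+1)l+p^i-1\quad\text{and}\quad pn_j+(p+1)l+p-1,
$$
where $0\le l\le p-2$ and $i=1,2$. If $K/k$ does not split
$\{a_1,a_2,a_3,a_4\}$, then $\CH(X_4)\to\CH((X_4)_K)$ is an isomorphism.
\end{thm}
\begin{proof}
By Theorem~\ref{main}, $\CH(X_4)$ is a finite sum of shifted Chow groups of
Rost motives over $k$, of Rost motives over $L=k(\sqrt[p]{a_4})$, and of
$\Spec L$. If $K$ does not split the symbol, then $KL/K$ has degree $p$ and
$KL$ does not split $\{a_1,a_2,a_3\}$. All assertions now follow from (R3).
\end{proof}

\begin{thebibliography}{KM18}

\bibitem[BG02]{BG02} L.~Borisov, P.~Gunnells, Wonderful blowups associated to
group actions, \emph{Selecta Math.} 8 (2002); arXiv:math/0009051.

\bibitem[Br03]{Br03} P.~Brosnan, Steenrod operations in Chow theory,
\emph{Trans. Amer. Math. Soc.} 355 (2003).

\bibitem[EG98]{EG98} D.~Edidin, W.~Graham, Equivariant intersection theory,
\emph{Invent. Math.} 131 (1998).

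\bibitem[HW09]{HW09} C.~Haesemeyer, C.~Weibel, Norm varieties and the chain
lemma (after Markus Rost), in \emph{Algebraic Topology}, Abel Symp.~4,
Springer, 2009.

\bibitem[Ka00]{Ka00} N.~Karpenko, Weil transfer of algebraic cycles,
\emph{Indag. Math.} 11 (2000).

\bibitem[KM13]{KM13} N.~Karpenko, A.~Merkurjev, On standard norm varieties,
\emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 46 (2013); arXiv:1201.1257.

\bibitem[KM18]{KM18} N.~Karpenko, A.~Merkurjev, Motivic decomposition of
compactifications of certain group varieties, \emph{J. reine angew. Math.} 745
(2018); cited from arXiv:1402.5520.

\bibitem[Ko07]{Ko07} J.~Koll\'ar, \emph{Lectures on Resolution of
Singularities}, Ann. of Math. Studies 166, Princeton, 2007.

\bibitem[Ro98]{Ro98} M.~Rost, The motive of a Pfister form, preprint, 1998.

\bibitem[Se08]{Se08} N.~Semenov, Motivic decomposition of a compactification of
a Merkurjev--Suslin variety, \emph{J. reine angew. Math.} 617 (2008);
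arXiv:math/0602422.

\bibitem[SJ06]{SJ06} A.~Suslin, S.~Joukhovitski, Norm varieties,
\emph{J. Pure Appl. Algebra} 206 (2006).

\bibitem[Vo11]{Vo11} V.~Voevodsky, On motivic cohomology with
$\zz/l$-coefficients, \emph{Ann. of Math.} 174 (2011).

\end{thebibliography}

\end{document}
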